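\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,cite}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Ir}{Ir}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Ec}{\mathcal{E}}

\begin{document}

\title{A Square-Root Law for Zero-Error Codes\\ over Odd Cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A channel whose confusion graph is the odd cycle $C_\ell$ can carry at most $(\ell/2)^n$ messages in $n$ uses. Two classical arguments show that part of this amount is always lost: parity costs a fraction $1/\ell$, and the Lov\'asz theta function costs a fraction of order $n/\ell^2$. We prove that for every $n\le \ell^2$ the lost fraction is at least
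\[
\frac{1}{64\,\ell}\sqrt{\frac{n}{\ln(e\ell^2/n)}}.
\]
This exceeds both classical bounds by an unbounded factor throughout the range $\log\ell\ll n\ll\ell^2$, and by a power of $\ell$ in its interior. It follows that a code whose rate is within $O(\ell^{-2})$ of the Lov\'asz bound has block length $\Omega(\ell^2)$. We also show that the parity bound is of the right order exactly when $n=O(\log \ell)$, and that it stops being asymptotically exact at $n\sim\log_2\ell$. The proof applies Jensen's inequality to the Fourier spectrum of the set that a code leaves uncovered. The results concern finite block lengths, and do not change the known bounds on the Shannon capacity itself.
\end{abstract}

\tableofcontents

\section{Overview of Main Results}

In Shannon's zero-error problem \cite{Shannon}, a channel is described by a graph $H$ whose edges join the inputs that the receiver might confuse. The number of messages that can be told apart after $n$ uses is the independence number $\alpha(H^n)$ of the $n$-fold strong product, and the capacity of the channel is $\log\Theta(H)$, where $\Theta(H)=\sup_n\alpha(H^n)^{1/n}$. Wang and Shayevitz \cite{WS} placed this problem in a source-channel setting. They call a non-adjacency preserving map from $G^k$ to $H^n$ a \emph{$(k,n)$ code}, and they define the \emph{information ratio} $\Ir(H/G)$ as the supremum of $k/n$ over such codes. A $(k,n)$ code forces $\alpha(G^k)\le\alpha(H^n)$. For the binary source $G=\overline{K_2}$ this condition is also sufficient, so $\Ir(H/\overline{K_2})=\log_2\Theta(H)$.

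The simplest channels that are not understood are the odd cycles $C_\ell$ with $\ell\ge7$. For them the problem is geometric. An independent set of $C_\ell^n$ is the same as a packing of cubes of side $2$ in the torus $\Z_\ell^n$, so $\alpha(C_\ell^n)\le(\ell/2)^n$. We study the fraction of the torus that an optimal packing leaves uncovered,
\[
\delta_\ell(n)=1-\frac{\alpha(C_\ell^n)}{(\ell/2)^n},
\]
and we call it the \emph{defect}.

Two general lower bounds on the defect are known. The first comes from parity. Every axis-parallel line has an odd number of cells, so it contains an uncovered one, and
\begin{equation}\label{eq:parity}
\delta_\ell(n)\ge \frac1\ell .
\end{equation}
Iterating the inequality $\alpha(C_\ell^{n+1})\le\lfloor \frac{\ell}{2}\alpha(C_\ell^n)\rfloor$ \cite{Baumert,Hales} can raise the right side, but never beyond $1/(\ell-2)$. The second bound is $\alpha(C_\ell^n)\le\vartheta(C_\ell)^n$, due to Lov\'asz \cite{Lovasz}. It reads
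\begin{equation}\label{eq:lovasz}
\delta_\ell(n)\ge 1-\Bigl(1-\tan^2\frac{\pi}{2\ell}\Bigr)^n ,
\end{equation}
and the right side is about $\pi^2n/(4\ell^2)$ when $n\ll\ell^2$.

For $n\le\ell$, both bounds are of order at most $1/\ell$. They therefore allow a packing in dimension $\ell$ that is, up to a constant, as efficient as a packing in dimension one. In such a packing a typical uncovered cell would repair the parity of a constant fraction of all the directions at once. Sharing of this kind does occur: if $2^n$ divides $\ell-1$, then \eqref{eq:parity} is an equality \cite{Baumert}. It is the reason why $\ell/2-\Theta(C_\ell)$ tends to zero \cite{Bohman}. The question is how far sharing can go.

Our main result, Theorem~\ref{thm:main}, limits it. Consider a packing in a product of odd cycles of lengths $\ell_1,\dots,\ell_n$ that leaves a fraction $\delta\le1/32$ uncovered. Then
\[
\delta^2\ln\frac1\delta\ \ge\ \frac1{512}\sum_{t=1}^n\frac1{\ell_t^2}.
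\]
Thus, up to a logarithm, the parity defects $1/\ell_t$ of the different directions add up at least as fast as orthogonal vectors do. For equal lengths and $n\le\ell^2$ this gives the \emph{square-root law}
\[
\delta_\ell(n)\ \ge\ \frac{1}{64\,\ell}\sqrt{\frac{n}{\ln(e\ell^2/n)}} .
\]
It beats both \eqref{eq:parity} and \eqref{eq:lovasz} for $C\log\ell\le n\le c\,\ell^2$, where $C$ and $c$ are absolute constants. At $n=\ell$ the improvement is by a factor of order $\sqrt{\ell/\log\ell}$.

In terms of rates, the Lov\'asz bound is $\ln(\ell/2)-\pi^2/(4\ell^2)+O(\ell^{-4})$ nats per channel use. We deduce that any code within $O(\ell^{-2})$ of this rate has block length
\[
n=\Omega(\ell^2),
\]
whereas parity only gives $n=\Omega(\ell)$.

The method is tight at logarithmic block lengths. We show that
\[
\delta_\ell(n)=O(1/\ell)\quad\Longleftrightarrow\quad n=O(\log\ell),
\]
and that there is a sharp threshold inside this range. Let $\ell\to\infty$ with $n/\log_2\ell\to\lambda$. Then
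\[
\ell\,\delta_\ell(n)\to1\quad\text{if }\lambda<1,
\qquad\qquad
\liminf\ \ell\,\delta_\ell(n)\ge\frac{3\lambda}{2\lambda+1}>1\quad\text{if }\lambda>1 .
\]

The proof has two ingredients. Normalize the Fourier spectrum of the uncovered set to a probability distribution on frequencies $\xi=(\xi_1,\dots,\xi_n)$. First, disjointness of the cubes determines all the multilinear moments of the variables $\tan^2(\xi_t/2)$. Lov\'asz's bound is one consequence of these identities. Second, parity forces each coordinate $\xi_t$ to lie near $\pi$ with noticeable probability. This ingredient uses the fact that the uncovered set is described by a function with values $0$ and $1$. Jensen's inequality then adds up the contributions of all $n$ coordinates, however they may be correlated.

The main question in this area is whether $\Theta(C_\ell)<\vartheta(C_\ell)$ for $\ell\ge7$, and we fall short of answering it. Our inequality loses its force once $n$ is much larger than $\ell^2$, so it gives no new bound on $\Theta(C_\ell)$ or on information ratios. Section~\ref{sec:open} explains the obstacle.

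\subsubsection*{Related work}

The packing formulation, and the constructions recalled in Section~\ref{sec:lower}, go back to Baumert, McEliece, Rodemich, Rumsey, Stanley and Taylor \cite{Baumert}; see also Hales \cite{Hales}. Bohman \cite{Bohman} proved the limit theorem quoted above. Bohman, Holzman and Natarajan described the optimal packings when $2^n$ divides $\ell-1$ \cite{BHN1}, and studied the three-dimensional case \cite{BHN2}. Semidefinite bounds for small $\ell$ and $n$ were computed by Polak \cite{Polak}. Recent progress on odd cycles has been on the side of constructions \cite{dBBZ,Itty,BPZ,Tandon}. We know of no earlier upper bound that improves on \eqref{eq:parity} and \eqref{eq:lovasz} by an unbounded factor.

The converse bounds in Theorem~4.3 of \cite{WS} use invariants that are multiplicative, or that become so after regularization. Zuiddam's duality theorem \cite{Zuiddam} shows that multiplicative monotone invariants suffice in the limit of long codes. A bound of the form $\alpha(C_\ell^n)\le f(C_\ell)^n$ gives a defect that initially grows linearly in $n$. The square-root law is not of this form.

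Three earlier ideas are close to our argument. The Fourier form of the Lov\'asz bound is due to McEliece, Rodemich and Rumsey \cite{MRR} and Schrijver \cite{Schrijver}. The estimate on a single line in Lemma~\ref{lem:line} is a discrete version of the classical bound on the energy of a phase transition, as in Modica and Mortola \cite{MM}. Finally, the scale $\sqrt n/\ell$ also governs the $n$-fold repetition of the odd cycle game, by results of Feige, Kindler and O'Donnell \cite{FKO} and Raz \cite{Raz}. We know of no reduction between that game and cube packing, and we do not use those results.

\subsubsection*{Notation}

All cycle lengths are odd and at least $3$. Given $\ell_1,\dots,\ell_n$, we write $\T=\Z_{\ell_1}\times\dots\times\Z_{\ell_n}$ and call its elements \emph{cells}. A \emph{code} is an independent set $\Cc$ of $C_{\ell_1}\boxtimes\dots\boxtimes C_{\ell_n}$. Equivalently, the cubes $x+\{0,1\}^n$ with $x\in\Cc$ are pairwise disjoint. A cell that lies in none of the cubes is a \emph{hole}, and the \emph{defect} of $\Cc$ is the fraction $\delta=1-2^n|\Cc|/|\T|$ of cells that are holes. A \emph{line in direction $t$} is obtained by fixing all coordinates except the $t$-th.

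For a function $f$ on $\T$ we put $\hat f(\xi)=|\T|^{-1}\sum_x f(x)e^{-i\langle\xi,x\rangle}$, where $\xi_t$ ranges over the multiples of $2\pi/\ell_t$ in $[0,2\pi)$. By Parseval's identity, $\sum_\xi|\hat f(\xi)|^2$ is the mean of $|f|^2$. The same normalization is used on a single cycle. We write
\[
\tau(\theta)=\tan^2(\theta/2).
\]
Since the lengths are odd, $\pi$ is never a frequency, so $\tau$ is always finite.

\section{Lower Bounds}\label{sec:lower}

This section recalls how large codes are built. The results are classical \cite{Baumert,Bohman}, and we include the short proofs because Section~\ref{sec:tight} uses them.

\begin{proposition}[One hole per line]\label{prop:perfect}
If $2^n$ divides $\ell-1$, then $\delta_\ell(n)=1/\ell$.
\end{proposition}

\begin{proof}
Let $\phi(x)=\sum_t2^{t-1}x_t \bmod \ell$. Let $\Cc$ consist of all $x$ with $\phi(x)\in\{0,2^n,2\cdot2^n,\dots,\ell-1-2^n\}$. For $x\in\Cc$ and $\epsilon\in\{0,1\}^n$, the $n$ lowest binary digits of $\phi(x+\epsilon)$ are the entries of $\epsilon$. Hence $x+\epsilon$ determines $\epsilon$ and $x$, and the cubes are disjoint. The holes are the cells with $\phi(x)=\ell-1$, so the defect is $1/\ell$. This matches \eqref{eq:parity}.
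\end{proof}

\begin{lemma}[Expansion]\label{lem:expand}
For all odd $\ell\ge 3$ and all $n$, we have $\delta_{\ell+2}(n)\le\delta_\ell(n)$.
\end{lemma}

\begin{proof}
Let $H$ be any graph, and let $\Cc$ be an independent set of $C_\ell\boxtimes H$. After rotating the cycle, we may assume that at least $2|\Cc|/\ell$ of its words have first coordinate $0$ or $1$. Reducing the representatives $0,\dots,\ell+1$ modulo $\ell$ is a homomorphism from $C_{\ell+2}$ to $C_\ell$. The preimage of $\Cc$ is therefore independent in $C_{\ell+2}\boxtimes H$, and it has at least $(1+2/\ell)|\Cc|$ words. Apply this to each of the $n$ coordinates in turn.
\end{proof}

\begin{corollary}\label{cor:constr}
Let $j=\lfloor\log_2(\ell-1)\rfloor$.
\begin{enumerate}
\item If $2^n<\ell$, then $\delta_\ell(n)\le1/(\ell-2^n)$.
\item For every $n$, we have $\delta_\ell(n)\le 2\lceil n/j\rceil/\ell$.
\end{enumerate}
\end{corollary}

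\begin{proof}
For the first claim, apply Proposition~\ref{prop:perfect} to the largest $\ell'\le\ell$ with $\ell'\equiv1\pmod{2^n}$, and then use Lemma~\ref{lem:expand}. For the second, take $\ell'=2^j+1>\ell/2$ instead. This shows that the defect is at most $2/\ell$ for block lengths up to $j$. A product of $\lceil n/j\rceil$ such codes has defect at most the sum of their defects.
\end{proof}

\section{Identities}

In this section and the next we fix a nonempty code $\Cc\subseteq\T$ with defect $\delta$. Let $F$ be the indicator of the union of its cubes, and let $h=1-F$ be the indicator of the holes.

A cube meets a line either in two consecutive cells or not at all. The covered part of each line is thus a disjoint union of such pairs, which we call \emph{dominoes}. It follows that each line has an odd number of holes, and that
\begin{equation}\label{eq:par}
\delta\ge1/\ell_t\qquad\text{for every }t .
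\end{equation}

\begin{definition}
The \emph{hole spectrum} of $\Cc$ is the probability distribution $\nu(\xi)=|\hat h(\xi)|^2/\delta$.
\end{definition}

The total mass is indeed $1$, because $h^2=h$ has mean $\delta$. Our first statement says that many moments of $\nu$ depend on the code only through $\delta$.

\begin{theorem}[Moment identities]\label{thm:moments}
For every set $T\subseteq\{1,\dots,n\}$,
\begin{equation}\label{eq:Fmoment}
\sum_\xi|\hat F(\xi)|^2\prod_{t\in T}\tau(\xi_t)=1-\delta .
\end{equation}
If $T$ is nonempty, then
\begin{equation}\label{eq:hmoment}
\E_\nu\prod_{t\in T}\tau(\xi_t)=\frac{1-\delta}{\delta}.
\end{equation}
\end{theorem}

\begin{proof}
Let $S_tf(x)=f(x-e_t)$, and put
\[
F_T=\prod_{t\in T}(1-S_t)\prod_{t\notin T}(1+S_t)\,\mathbf 1_\Cc .
\]
Then $F_\emptyset=F$. In general, $F_T$ places a pattern of signs on each cube. Since the cubes are disjoint, $F_T^2=F$, and so $F_T^2$ has mean $1-\delta$.

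The operator $S_t$ multiplies Fourier coefficients by $e^{-i\xi_t}$, and $|1-e^{-i\theta}|^2=\tau(\theta)\,|1+e^{-i\theta}|^2$. Therefore $|\hat F_T(\xi)|^2=|\hat F(\xi)|^2\prod_{t\in T}\tau(\xi_t)$, and \eqref{eq:Fmoment} is Parseval's identity for $F_T$. If $T$ is nonempty, then the term $\xi=0$ vanishes, while $\hat h(\xi)=-\hat F(\xi)$ for every other $\xi$. This gives \eqref{eq:hmoment}.
\end{proof}

\begin{remark}[The Lov\'asz bound]
Suppose that all lengths equal $\ell$. By \eqref{eq:Fmoment}, for every real $b$,
\[
\sum_\xi|\hat F(\xi)|^2\prod_t\bigl(1+b\,\tau(\xi_t)\bigr)=(1-\delta)(1+b)^n .
\]
The largest value of $\tau$ is $\cot^2(\pi/2\ell)$, so all terms are nonnegative when $b=-\tan^2(\pi/2\ell)$. Keeping only the term $\xi=0$, which equals $(1-\delta)^2$, gives \eqref{eq:lovasz}. We will instead take $b$ positive, and we will make use of the nonzero frequencies.
\end{remark}

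\begin{corollary}[Logarithmic inequality]\label{cor:jensen}
For all $b_1,\dots,b_n\ge0$,
\[
\sum_{t=1}^n\E_\nu\ln\bigl(1+b_t\tau(\xi_t)\bigr)\ \le\ \ln\frac1\delta+\sum_{t=1}^n\ln(1+b_t).
\]
\end{corollary}

\begin{proof}
By \eqref{eq:hmoment}, every multilinear moment of the variables $\tau(\xi_t)$ is at most $1/\delta$. The same is true of the empty product. Expanding the product gives
\[
\E_\nu\prod_t\bigl(1+b_t\tau(\xi_t)\bigr)\le\frac1\delta\prod_t(1+b_t).
\]
Take logarithms, and apply Jensen's inequality to the left side.
\end{proof}

The left side of Corollary~\ref{cor:jensen} involves only the one-dimensional marginals of $\nu$, and these can be computed line by line. For a line $L$, let $h_L$ be the restriction of $h$ to $L$.

\begin{lemma}\label{lem:marginal}
For every $t$ and every function $\varphi$,
\[
\E_\nu\,\varphi(\xi_t)=\frac1\delta\;\E_L\sum_\theta|\hat h_L(\theta)|^2\varphi(\theta),
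\]
where $L$ is a uniformly random line in direction $t$.
\end{lemma}

\begin{proof}
Fix $\theta$. Regard $\hat h_L(\theta)$ as a function of the $n-1$ coordinates that specify $L$. Its Fourier coefficients are the numbers $\hat h(\xi)$ with $\xi_t=\theta$. By Parseval's identity, $\E_L|\hat h_L(\theta)|^2=\sum_{\xi:\,\xi_t=\theta}|\hat h(\xi)|^2$.
\end{proof}

\section{Upper Bounds}

We now bound each term on the left side of Corollary~\ref{cor:jensen} from below. This gives upper bounds on the size of a code.

\subsection{A Single Line}

A single hole has a flat spectrum. The function $\ln(1+b\tau)$ is of order one within distance $\sqrt b$ of $\pi$, so a single hole contributes an amount of order $\sqrt b/\ell$. Several holes can interfere with each other and suppress the frequencies near $\pi$. The next lemma shows that on an odd cycle this saves little, provided that each hole is charged an additional $b/\ell$.

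\begin{lemma}[Cost of an odd line]\label{lem:line}
Let $\ell$ be odd, and let $g$ be the indicator of the complement of a disjoint union of dominoes in $\Z_\ell$. If $\ell^{-2}\le b\le1$, then
\[
\sum_\theta|\hat g(\theta)|^2\Bigl(\ln\bigl(1+b\,\tau(\theta)\bigr)+b\Bigr)\ \ge\ \frac{\sqrt b}{8\ell}.
\]
\end{lemma}

\begin{proof}
We first bound the left side from below by the energy of a real function on the cycle, and then show that the energy cannot be small.

Write $w=w(\theta)=\cos^2(\theta/2)$, so that $1+\tau=1/w$. Since $b\ge\ln(1+b)$ and $\ln(1+u)\ge u/(1+u)$, we have
\begin{equation}\label{eq:minorant}
\ln(1+b\tau)+b\ \ge\ \ln(1+b\tau+b)\ =\ \ln\Bigl(1+\frac bw\Bigr)\ \ge\ \frac{b}{w+b}.
\end{equation}
Define $p(x)=-1$ if $\{x,x+1\}$ is one of the dominoes, and $p(x)=1$ otherwise. Then $g(x)=\frac12\bigl(p(x)+p(x-1)\bigr)$, and hence $|\hat g|^2=w|\hat p|^2$. Let $f$ be the function with $\hat f=b\hat p/(w+b)$. It is real, because $w$ is even. At every frequency,
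\[
|\hat g|^2\,\frac b{w+b}=|\hat p|^2\,\frac{bw}{w+b}=b\,|\hat p-\hat f|^2+w\,|\hat f|^2 .
\]
By \eqref{eq:minorant} and Parseval's identity, the left side of the lemma is at least $\Ec/\ell$, where
\[
\Ec=b\sum_x\bigl(p(x)-f(x)\bigr)^2+\sum_x\Bigl(\frac{f(x)+f(x-1)}2\Bigr)^2 .
\]
It remains to prove that $\Ec\ge\sqrt b/8$.

Suppose first that $|f(x)|>1/2$ for all $x$. As $\ell$ is odd, $f$ has the same sign at some two consecutive points. The corresponding term of the second sum exceeds $1/4$, which is enough.

Otherwise the function $v(x)=\max\{1-|f(x)|,0\}$ satisfies $\max v\ge1/2$. Put
\[
A^2=\sum_xv(x)^2,\qquad B^2=\sum_x\bigl(v(x)-v(x-1)\bigr)^2 .
\]
We have $v(x)\le|p(x)-f(x)|$ because $|p(x)|=1$. We also have $|v(x)-v(x-1)|\le|f(x)+f(x-1)|$. Therefore
\begin{equation}\label{eq:AB}
\Ec\ \ge\ bA^2+\tfrac14B^2\ \ge\ \sqrt b\,AB .
\end{equation}
The cycle contains two edge-disjoint paths between a maximum and a minimum of $v$. By the Cauchy--Schwarz inequality,
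\[
2\bigl(\max v^2-\min v^2\bigr)\le\sum_x\bigl|v(x)^2-v(x-1)^2\bigr|\le2AB .
\]
Since $\min v^2\le A^2/\ell$, it follows from \eqref{eq:AB} that
\[
\frac14\ \le\ \max v^2\ \le\ \frac{A^2}\ell+AB\ \le\ \frac{\Ec}{b\ell}+\frac{\Ec}{\sqrt b}\ \le\ \frac{2\Ec}{\sqrt b}.
\]
The last step uses $\sqrt b\ge1/\ell$. This completes the proof.
\end{proof}

\subsection{The Square-Root Law}

\begin{theorem}[Square-root law]\label{thm:main}
Let $\ell_1,\dots,\ell_n\ge3$ be odd. If a code in $C_{\ell_1}\boxtimes\dots\boxtimes C_{\ell_n}$ has defect $\delta\le1/32$, then
\[
\delta^2\ln\frac1\delta\ \ge\ \frac1{512}\sum_{t=1}^n\frac1{\ell_t^2}.
\]
\end{theorem}

\begin{proof}
Choose $b_t=(32\,\ell_t\delta)^{-2}$. Then $b_t\ge\ell_t^{-2}$ because $\delta\le1/32$, and $b_t\le1$ by \eqref{eq:par}. Lemma~\ref{lem:line} therefore applies to every line in direction $t$. Averaging over these lines with Lemma~\ref{lem:marginal} gives
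\[
\E_\nu\ln\bigl(1+b_t\tau(\xi_t)\bigr)+b_t\ \ge\ \frac{\sqrt{b_t}}{8\ell_t\delta}\ =\ 4b_t .
\]
Now Corollary~\ref{cor:jensen} and the inequality $\ln(1+b_t)\le b_t$ give
\[
3\sum_tb_t\ \le\ \ln\frac1\delta+\sum_tb_t .
\]
Thus $\ln(1/\delta)\ge2\sum_tb_t=\delta^{-2}\sum_t\ell_t^{-2}/512$.
\end{proof}

\begin{corollary}\label{cor:sqrt}
For odd $\ell\ge3$ and $1\le n\le\ell^2$,
\[
\alpha(C_\ell^n)\ \le\ \Bigl(\frac\ell2\Bigr)^n\left(1-\frac1{64\,\ell}\sqrt{\frac n{\ln(e\ell^2/n)}}\,\right).
\]
The same bound holds for $\alpha(G^k)$ whenever the pair $(G,C_\ell)$ has a $(k,n)$ code.
\end{corollary}

\begin{proof}
Put $x=n/\ell^2$, $M=\ln(e/x)\ge1$ and $\delta_0=\sqrt{x/M}/64$. Using $\ln M\le M-1$, we get
\[
\ln\frac1{\delta_0}=\ln64+\frac{M-1}2+\frac{\ln M}2\le\ln 64+M-1\le5M .
\]
Hence $\delta_0^2\ln(1/\delta_0)\le5x/4096<x/512$. The function $\delta^2\ln(1/\delta)$ is increasing on $(0,1/32]$, and $\delta_0\le1/64$. A code with defect at most $\delta_0$ would therefore contradict Theorem~\ref{thm:main}. The last claim holds because a non-adjacency preserving map sends an independent set injectively to an independent set.
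\end{proof}

\begin{example}[Polynomial block lengths]
Let $n=\ell^{\gamma+o(1)}$ with $0<\gamma<2$. The bounds \eqref{eq:parity} and \eqref{eq:lovasz} give
\[
\delta_\ell(n)\ge\ell^{\max\{-1,\,\gamma-2\}-o(1)},
\]
while Corollary~\ref{cor:sqrt} gives
\[
\delta_\ell(n)\ge\ell^{\gamma/2-1-o(1)} .
\]
The second exponent is strictly larger for every such $\gamma$.
\end{example}

\subsection{Approaching the Lov\'asz Bound}

\begin{theorem}[Quadratic block length]\label{thm:length}
There is an absolute constant $c>0$ with the following property. Let $A\ge1$, and suppose that a code $\Cc$ in $C_\ell^n$ satisfies
\[
\frac{\ln|\Cc|}n\ \ge\ \ln\frac\ell2-\frac A{\ell^2}.
\]
Then $n\ge c\,\ell^2/\bigl(A^2\ln(eA)\bigr)$.
\end{theorem}

\begin{proof}
Put $x=n/\ell^2$. We may assume that $x\le1$. The hypothesis gives $\delta\le1-e^{-Ax}\le Ax$. Together with Corollary~\ref{cor:sqrt}, this yields
\[
x\ln(e/x)\ge y,\qquad\text{where } y=(64A)^{-2}.
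\]
Let $M=\ln(e/y)$ and $x_0=y/(2M)$. Then $\ln(e/x_0)=M+\ln(2M)<2M$, so $x_0\ln(e/x_0)<y$. The function $x\ln(e/x)$ is increasing on $(0,1]$, and therefore $x>x_0$. Since $M=O(\ln(eA))$, the theorem follows.
\end{proof}

In particular, if $\Theta(C_\ell)=\ell/2-O(1/\ell)$, as the Lov\'asz bound permits, then only codes of block length $\Omega(\ell^2)$ can show it.

\section{Tightness in Bounds}\label{sec:tight}

We now compare the upper bounds with the constructions of Section~\ref{sec:lower}.

\begin{example}[The logarithm is necessary]
Let $\ell=2^n+1$. By Proposition~\ref{prop:perfect} there is a code with $\delta=1/\ell$. For this code,
\[
\delta^2\ln\frac1\delta=\frac{\ln\ell}{\ell^2}\le\frac{2n}{\ell^2}.
\]
Theorem~\ref{thm:main} is thus tight up to its constant, and the factor $\ln(1/\delta)$ cannot be replaced by a function that grows more slowly.
\end{example}

\begin{theorem}[Order of the parity bound]
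Let $n=n(\ell)$, and let $\ell\to\infty$ through odd integers. Then $\delta_\ell(n)=O(1/\ell)$ if and only if $n=O(\log\ell)$.
\end{theorem}

\begin{proof}
If $n=O(\log\ell)$, use the second part of Corollary~\ref{cor:constr}. Conversely, suppose that $\delta_\ell(n)\le K/\ell$. For large $\ell$, Theorem~\ref{thm:main} applies. Since $\delta_\ell(n)\ge1/\ell$, it gives $n\le512K^2\ln\ell$.
\end{proof}

With the choice $b_t=1$, Corollary~\ref{cor:jensen} is precise enough to find the point at which the parity bound stops being asymptotically exact.

\begin{theorem}[Sharp threshold]\label{thm:threshold}
Let $K=\ell\,\delta_\ell(n)$. For all odd $\ell\ge3$ and all $n\ge1$,
\begin{equation}\label{eq:threshold}
\Bigl(\frac3K-1\Bigr)\Bigl(1-\frac1\ell\Bigr)\ \le\ 1+\frac{\log_2\ell}n .
\end{equation}
Now let $\ell\to\infty$ with $n/\log_2\ell\to\lambda\in(0,\infty)$.
\begin{enumerate}
\item If $\lambda<1$, then $K\to1$.
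\item If $\lambda>1$, then $\liminf K\ge3\lambda/(2\lambda+1)>1$.
\end{enumerate}
\end{theorem}

\begin{proof}
Take an optimal code and fix a direction $t$. The lines in this direction have $K$ holes on average, and each has an odd number of holes. So the fraction of lines with exactly one hole is at least $(3-K)/2$.

For odd $\ell$ we have $\prod_\theta(1+e^{i\theta})=2$, where the product is over the $\ell$ frequencies. Hence $\prod_\theta|\cos(\theta/2)|=2^{1-\ell}$, and
\[
\sum_\theta\ln\bigl(1+\tau(\theta)\bigr)=2(\ell-1)\ln2 .
\]
A line with exactly one hole has $|\hat h_L(\theta)|^2=\ell^{-2}$ for all $\theta$. Every other line makes a nonnegative contribution in Lemma~\ref{lem:marginal}. Since $\delta=K/\ell$, we obtain
\[
\E_\nu\ln\bigl(1+\tau(\xi_t)\bigr)\ \ge\ \frac\ell K\cdot\frac{3-K}2\cdot\frac{2(\ell-1)\ln2}{\ell^2}
=\Bigl(\frac3K-1\Bigr)\Bigl(1-\frac1\ell\Bigr)\ln2 .
\]
By Corollary~\ref{cor:jensen} with all $b_t=1$, the sum of the left side over $t$ is at most $\ln(1/\delta)+n\ln2\le\ln\ell+n\ln2$. This proves \eqref{eq:threshold}.

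Letting $\ell\to\infty$ in \eqref{eq:threshold} gives $\limsup 3/K\le2+1/\lambda$, which is the second claim. If $\lambda<1$, then $2^n=o(\ell)$, and the first claim follows from \eqref{eq:parity} and the first part of Corollary~\ref{cor:constr}.
\end{proof}

\section{Open Problems}\label{sec:open}

For $\log_2\ell\le n\le\ell$, Corollaries~\ref{cor:constr} and~\ref{cor:sqrt} give
\[
c\,\sqrt{\frac n{\log\ell}}\ \le\ \ell\,\delta_\ell(n)\ \le\ C\,\frac n{\log\ell}
\]
with absolute constants $c$ and $C$. The two sides agree only at the lower end of this range.

\begin{problem}
Which side is closer to the truth when $n$ is a power of $\ell$?
\end{problem}

If the left side were tight up to polylogarithmic factors, then products of such codes would give $\Theta(C_\ell)\ge\ell/2-\ell^{-\Omega(1)}$. The constructions of Section~\ref{sec:lower} give only $\ell/2-O(1/\log\ell)$.

\begin{problem}
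Does $\ell\,\delta_\ell(n)$ converge when $n/\log_2\ell\to\lambda>1$, and if so, to what?
\end{problem}

Our argument needs the holes to be rare. When $n\gg\ell^2$, the bound \eqref{eq:lovasz} shows that almost every cell is a hole. The charge of $b/\ell$ per hole in Lemma~\ref{lem:line} then exceeds the gain from parity. Moreover, passing to a random subcode of density $e^{-o(n)}$ preserves the rate of a code, and it can destroy all structure along lines. A bound on the capacity would need a version of Lemma~\ref{lem:line} that survives this operation.

\begin{problem}
Is $\Theta(C_\ell)<\vartheta(C_\ell)$ for all large odd $\ell$? More strongly, does $\ell\,\bigl(\ell/2-\Theta(C_\ell)\bigr)$ tend to infinity?
\end{problem}

\end{document}
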